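\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[british]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introprop}{Proposition~\ref{prop:grow}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\newcommand{\D}{\mathbf D}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Counting Auslander-Reiten components for simply connected differential graded algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

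\begin{abstract}
Schmidt proved that the Auslander-Reiten quiver of a simply connected Gorenstein differential graded algebra of finite type has finitely many components only when the algebra has the cohomology of a sphere. He also found $n$-parameter families of components, for every $n$, whenever some cohomology group has dimension at least two. We give a short proof of this theorem over any field. By killing a single cohomology class we show that every Auslander-Reiten triangle has an indecomposable middle summand with more generators than its end terms. This replaces the structure theory of translation quivers used in the earlier proofs, and it settles the case of the spheres as well.
\end{abstract}

\section{Introduction: Motivation and main results}

\subsection{Motivation}
The singular cochains of a simply connected space form a differential graded algebra $A$, and the compact objects of its derived category form a triangulated category $\D^c(A)$. If the space satisfies Poincar\'e duality, then this category has Auslander-Reiten triangles. Its Auslander-Reiten quiver records the indecomposable objects and the irreducible morphisms, and is a homotopy invariant of the space. A first question about this invariant is how many components it has.

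\subsection{The results of J\o rgensen and Schmidt}
J\o rgensen showed that the sphere $S^d$ gives $d-1$ components \cite{J1}, and that in characteristic zero all components have the form $\mathbb ZA_\infty$ \cite{J2}. Schmidt \cite{S} removed the restriction on the characteristic and proved Theorem~\ref{thm:main} below. A unified account is given in the survey \cite{J3}.

These proofs distinguish components by means of the function $f$ that counts the generators of a minimal semi-free resolution. For this they need the shape of the components, which is obtained in several steps. An amplitude inequality shows that the ground field is not a compact module, and this is used to prove that $f$ is additive. A Harada-Sai lemma shows that $f$ is unbounded. Riedtmann's structure theorem \cite{Rie} and the classification of additive functions by Happel, Preiser and Ringel \cite{HPR} then give $\mathbb ZA_\infty$. The spheres are treated separately by Koszul duality. The parallel result on the shape for self-injective algebras is due to Wheeler \cite{Wh}; see also \cite{HKR,Sch,Wb}.

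\subsection{Organisation of the paper and the main results}
Section~2 lists the general facts on derived categories and Auslander-Reiten triangles that we take from the literature. Everything else is proved here, and none of the results of the previous subsection is used.

Section~3 contains the new step. Write $E(X)$ for the middle term of the Auslander-Reiten triangle starting in $X$.

\begin{introprop}
Let $A$ be a simply connected Gorenstein differential graded algebra of finite type with $\dim\Ho^*A\geq2$, and let $X\in\D^c(A)$ be indecomposable. Then $f(E(X))=2f(X)$, and $E(X)$ has an indecomposable summand $X^+$ with $f(X^+)>f(X)$.
\end{introprop}

The inequality leaves room for at most one further summand, so the shape of the components can be read off directly. In Section~4 we deduce Schmidt's theorem \cite[Theorem~4.1]{S}.

\begin{introthm}
Let $A$ be a simply connected Gorenstein differential graded algebra of finite type, and put $d=\sup\{i\mid\Ho^iA\neq0\}$.
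\begin{enumerate}
\item If $\dim\Ho^*A=2$, then the Auslander-Reiten quiver of $\D^c(A)$ has exactly $d-1$ components. Otherwise it has infinitely many.
\item Suppose that $\dim\Ho^eA\geq2$ for some $e$. Then for every $n\geq1$ there is a family of indecomposable objects, parametrised by $\mathbb P^1(k)^n$, no two of which lie in the same component.
\end{enumerate}
\end{introthm}

Several ingredients are borrowed. The function $f$ is J\o rgensen's. The modules of Section~4 and the idea of separating them by $f$ are Schmidt's. He builds them as iterated mapping cones, and the comparison of coefficients in Proposition~\ref{prop:strings} occurs within his computation of their endomorphism rings. A related use of mapping cones, to prove indecomposability, is \cite[Lemma~6.5]{HKR}. The count in Theorem~\ref{thm:shape} is in the spirit of Ringel's length arguments for regular components of hereditary algebras \cite{Rin}.

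\subsection{Notation and terminology}
We work over an arbitrary field $k$, and write $\dim=\dim_k$ and $D=\Hom_k(-,k)$. Modules are differential graded right modules unless stated otherwise. Differentials are denoted by $\partial$ and have degree $1$, the shift is $\Sigma$, and $|x|$ is the degree of a homogeneous element $x$. A chain map is understood to be $A$-linear of degree zero.

A differential graded algebra $A$ is \emph{simply connected of finite type} if $A^{<0}=0$, $\Ho^0A=k$, $\Ho^1A=0$ and $\dim\Ho^*A<\infty$. We always put $d=\sup\{i\mid\Ho^iA\neq0\}$, so $d=0$ or $d\geq2$. Such an algebra is \emph{Gorenstein} if $DA\cong\Sigma^dA$ in $\D(A)$ and in $\D(A^\op)$. This is equivalent to Poincar\'e duality for $\Ho^*A$, and to the existence of Auslander-Reiten triangles in $\D^c(A)$ \cite[Theorem~5.1]{J1}. It implies $\dim\Ho^dA=1$.

\section{Preliminaries}

Let $A$ be a simply connected Gorenstein differential graded algebra of finite type. We use the following standard facts.

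\begin{enumerate}
\item[(P1)] The category $\D^c(A)$ is the thick subcategory of $\D(A)$ generated by $A$. It is a $\Hom$-finite Krull-Remak-Schmidt category, so indecomposable objects have local endomorphism rings. Up to equivalence it is unchanged by quasi-isomorphisms of algebras. Morphisms in $\D(A)$ that start in a semi-free module are homotopy classes of chain maps. See \cite{Ke} and \cite[Proposition~2.4]{J3}.

\item[(P2)] The category $\D^c(A)$ has Auslander-Reiten triangles, and the translate is given by the exact autoequivalence $\tau=\Sigma^{-1}(-\otimes_A^LDA)$. See \cite[Proposition~I.2.3]{RV} and \cite[Theorem~3.4, Remark~3.5]{J3}. In particular $\tau A\cong\Sigma^{d-1}A$.

\item[(P3)] For an indecomposable object $X$, let
$$X\overset\alpha\longrightarrow E(X)\longrightarrow\tau^{-1}X\longrightarrow\Sigma X$$
be the Auslander-Reiten triangle. The morphism $\alpha$ is not a split monomorphism, and every morphism from $X$ that is not a split monomorphism factors through $\alpha$. For $Y$ indecomposable, the following are equivalent: $Y$ is a summand of $E(X)$; the quiver has an arrow $X\to Y$; the quiver has an arrow $Y\to\tau^{-1}X$. See \cite[Section~I.4]{H}. By (P2) we have $E(\tau X)\cong\tau E(X)$.
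\end{enumerate}

\section{Simply connected differential graded algebras}

\subsection{A model}
We may assume, and will do so from now on, that
$$A^0=k,\qquad A^1=0,\qquad A^{>d}=0.$$
To achieve this, choose a complement $C$ of $\partial A^1$ in $A^2$ and replace $A$ by the quasi-isomorphic subalgebra $k\oplus C\oplus A^{\geq3}$. Then choose a complement $C'$ of the cocycles in $A^d$ and factor out the acyclic ideal $C'\oplus A^{>d}$.

Put $A^+=A^{\geq2}$, so that $k=A/A^+$ is a bimodule. Fix a cocycle $\omega\in A^d$ that is not a coboundary. Then $\omega A^+=A^+\omega=0$.

\subsection{Minimal modules}
For $M\in\D^c(A)$ define
$$FM=\Ho^*(M\otimes_A^Lk),\qquad f(M)=\dim FM.$$
The functor $F$ takes triangles to long exact sequences and $FA=k$, so $f(M)$ is finite.

We call a module $M$ \emph{minimal} if its underlying graded module is free on finitely many homogeneous generators and $\partial M\subseteq MA^+$. Since $A^+$ starts in degree $2$, the differential of a generator $v$ involves only generators of degree less than $|v|$. Ordering the generators by degree therefore gives a finite filtration of $M$ by submodules, with quotients $\Sigma^{-|v|}A$. So $M$ is semi-free and compact, $FM=M/MA^+$, and $f(M)$ is the number of generators.

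The next lemma is well known. We include the proof for completeness.

\begin{lem}\label{lem:min}
Let $M\in\D^c(A)$.
\begin{enumerate}
\item If $FM=0$, then $M=0$. Hence a morphism $\varphi$ in $\D^c(A)$ is invertible if $F\varphi$ is.
\item The object $M$ is isomorphic to a minimal module.
\item As graded vector spaces, $F\tau M\cong\Sigma^{d-1}FM$. In particular $f(\tau M)=f(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $F^iM=0$ for $i<a$. The left module $A^+$ is filtered by the $A^{\geq j}$, and the quotients are sums of copies of $\Sigma^{-j}k$ with $2\leq j\leq d$. Thus $\Ho^i(M\otimes^L_AA^+)=0$ for $i\leq a+1$. The sequence $0\to A^+\to A\to k\to0$ now shows that the natural map $\Ho^iM\to F^iM$ is bijective for $i\leq a$.

(1) If $FM=0$, then this applies to every $a$, so $M=0$. For the second claim, consider the cone of $\varphi$.

(2) We use induction on $f(M)$. Let $M\neq0$ and let $a$ be the lowest degree of $FM$. A non-zero class in $\Ho^aM\cong F^aM$ gives a morphism $\Sigma^{-a}A\to M$ which $F$ takes to an injection. Its cone $N$ has $f(N)=f(M)-1$, so we may take $N$ minimal. Then $M$ is isomorphic to the mapping cone $L$ of a chain map $\Sigma^{-1}N\to\Sigma^{-a}A$, which is semi-free on $f(M)$ generators. The complex $L/LA^+$ and its cohomology $FM$ have the same dimension, so its differential vanishes. Hence $L$ is minimal.

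(3) Take $M$ minimal and apply $\tau$ to its filtration. This builds $\tau M$ by triangles from the objects $\Sigma^{d-1-|v|}A$, one for each generator $v$. Hence $\dim F^i\tau M\leq\dim F^{i+d-1}M$ for all $i$. The same argument for the functor $\tau^{-1}$ and the object $\tau M$ gives the opposite inequality.
\end{proof}

\subsection{The shape of the components}

\begin{prop}\label{prop:grow}
Let $\dim\Ho^*A\geq2$ and let $X\in\D^c(A)$ be indecomposable. Then $f(E(X))=2f(X)$, and $E(X)$ has an indecomposable summand $X^+$ with $f(X^+)>f(X)$.
\end{prop}

\begin{proof}
Take $X$ minimal, and let $v$ be a generator of the highest degree $s$. The element $v\omega$ is a cocycle, because $X^{>s+d}=0$. The generator $v$ does not occur in the differential of any generator, so the coefficient of $v$ in a coboundary of $X$ is a coboundary of $A$. Therefore $v\omega$ is not a coboundary. We kill its class by forming the minimal module
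$$X'=X\oplus v'A,\qquad\partial v'=v\omega,\qquad|v'|=s+d-1>s.$$
The inclusion $\iota\colon X\to X'$ has three properties.
\begin{enumerate}
\item[(a)] It is not a split monomorphism in $\D^c(A)$, since $\Ho^*\iota$ is not injective.
\item[(b)] The map $F\iota$ is injective, since $X$ and $X'$ are minimal.
\item[(c)] Every morphism $X\to X'$ is of the form $\iota\eps$ with $\eps\in\End(X)$. Indeed, it is given by a chain map, and this sends the generators of $X$ into $(X')^{\leq s}\subseteq X$.
\end{enumerate}

Write $E(X)=\bigoplus_iY_i$ with indecomposable $Y_i$, and let $\alpha_i\colon X\to Y_i$ be the components of $\alpha$. By (a) we have $\iota=\sum_i\beta_i\alpha_i$ for some $\beta_i\colon Y_i\to X'$, and by (c) we have $\beta_i\alpha_i=\iota\eps_i$ for some $\eps_i\in\End(X)$. Now (b) gives $F(\sum_i\eps_i)=1$, so $\sum_i\eps_i$ is invertible. As $\End(X)$ is local, some $\eps_j$ is invertible. Then $F\beta_j\circ F\alpha_j=F\iota\circ F\eps_j$ is injective, and so is $F\alpha_j$.

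It follows that $F\alpha$ is injective, and the long exact sequence gives
$$f(E(X))=f(X)+f(\tau^{-1}X)=2f(X).$$
If $F\alpha_j$ were bijective, then $\alpha_j$ would be invertible and $\alpha$ would be a split monomorphism. Hence $f(Y_j)>f(X)$, and we put $X^+=Y_j$.
\end{proof}

We can now recover the theorem of J\o rgensen and Schmidt that all components have the form $\mathbb ZA_\infty$.

\begin{thm}\label{thm:shape}
Let $\dim\Ho^*A\geq2$ and let $\C$ be a component of the Auslander-Reiten quiver. There are objects $X_1,X_2,\dots$ such that the vertices of $\C$ are the $\tau^jX_r$ with $j\in\mathbb Z$ and $r\geq1$, and such that, with $X_0=0$,
$$E(X_r)\cong X_{r+1}\oplus\tau^{-1}X_{r-1},\qquad f(X_r)=r\,f(X_1).$$
In particular, two objects of $\C$ with the same value under $f$ lie in the same $\tau$-orbit.
\end{thm}

\begin{proof}
For $X$ in $\C$ write $E(X)=X^+\oplus X^-$. Then $f(X^-)<f(X)$ by Proposition~\ref{prop:grow}. If $Y$ is an indecomposable summand of $E(X)$, then $\tau^{-1}X$ is a summand of $E(Y)$ by (P3), and so $f(X)\leq2f(Y)$. Thus $X^-$ cannot have two indecomposable summands. It is zero or indecomposable.

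Choose $X_1$ in $\C$ with $f(X_1)$ as small as possible, and put $X_{r+1}=X_r^+$. Then $X_1^-=0$. For $r\geq2$ the object $\tau^{-1}X_{r-1}$ is a summand of $E(X_r)$ by (P3). It is not isomorphic to $X_r^+$, since its value under $f$ is smaller, so it is isomorphic to $X_r^-$. This proves the formula for $E(X_r)$. Consequently $f(X_{r+1})+f(X_{r-1})=2f(X_r)$, which gives $f(X_r)=rf(X_1)$.

The successors of a vertex $X$ are the indecomposable summands of $E(X)$, and its predecessors are those of $\tau E(X)$. So the set of all $\tau^jX_r$ is closed under passing to neighbours. It is connected through the arrows $\tau^jX_r\to\tau^jX_{r+1}\to\tau^{j-1}X_r$. Hence it is all of $\C$.
\end{proof}

\section{The number of Auslander-Reiten components}

\begin{thm}\label{thm:main}
Let $A$ be a simply connected Gorenstein differential graded algebra of finite type, and put $d=\sup\{i\mid\Ho^iA\neq0\}$.
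\begin{enumerate}
\item If $\dim\Ho^*A=2$, then the Auslander-Reiten quiver of $\D^c(A)$ has exactly $d-1$ components. Otherwise it has infinitely many.
\item Suppose that $\dim\Ho^eA\geq2$ for some $e$. Then for every $n\geq1$ there is a family of indecomposable objects, parametrised by $\mathbb P^1(k)^n$, no two of which lie in the same component.
\end{enumerate}
\end{thm}

\subsection{Preparations for the proof}
Let $\dim\Ho^*A\geq2$. A \emph{string} of length $m\geq0$ is a sequence $z=(z_1,\dots,z_m)$ of homogeneous cocycles in $A^+$, with non-zero classes $[z_i]\in\Ho^*A$, such that $z_iz_{i+1}=0$ for $1\leq i<m$. The last condition is automatic if, of any two neighbouring entries, at least one is $\omega$. A string defines a minimal module
$$M(z)=v_0A\oplus\dots\oplus v_mA,\qquad\partial v_0=0,\qquad\partial v_i=v_{i-1}z_i,$$
where $|v_0|=0$ and $|v_i|=|v_{i-1}|+|z_i|-1$. The degrees of the generators are strictly increasing, and $f(M(z))=m+1$.

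\begin{prop}\label{prop:strings}
Let $z$ and $z'$ be strings of the same length.
\begin{enumerate}
\item The object $M(z)$ is indecomposable in $\D^c(A)$.
\item If $M(z)$ and $M(z')$ lie in the same component, then $[z_i]$ is a scalar multiple of $[z_i']$ for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $|z_i|=|z_i'|$ for all $i$, and let $\varphi\colon M(z)\to M(z')$ be a chain map. Denote the generators of $M(z')$ by $v_i'$. For degree reasons
$$\varphi(v_i)=v_i'c_i+v'_{i-1}a_i+(\text{terms in }v_0',\dots,v'_{i-2})$$
with $c_i\in k$ and $a_i\in A^+$, and $F\varphi$ is the diagonal matrix with entries $c_0,\dots,c_m$. Comparing the coefficients of $v'_{i-1}$ in $\partial\varphi(v_i)=\varphi(v_{i-1})z_i$ gives $c_iz_i'\pm\partial a_i=c_{i-1}z_i$. Hence
\begin{equation}\label{eq:coeff}
c_i[z_i']=c_{i-1}[z_i]\qquad\text{for }1\leq i\leq m.\tag{$*$}
\end{equation}

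(1) For $z'=z$ this says that $F$ takes every endomorphism of $M(z)$ to a scalar. By Lemma~\ref{lem:min}(1), it could not do so for the projection onto a proper non-zero summand.

(2) Both objects have the same value under $f$, so $M(z)\cong\tau^jM(z')$ for some $j$ by Theorem~\ref{thm:shape}. Since $FM(z)$ and $FM(z')$ both start in degree zero, Lemma~\ref{lem:min}(3) forces $j=0$. The generators of the two modules therefore have the same degrees, and so $|z_i|=|z_i'|$ for all $i$. For an isomorphism $\varphi$ all $c_i$ are non-zero, and the claim follows from \eqref{eq:coeff}.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $\dim\Ho^*A=1$, then our model is $A=k$. The indecomposable objects are the $\Sigma^ik$, and every non-zero morphism between them is invertible. So the quiver has infinitely many vertices and no arrows.

If $\dim\Ho^*A=2$, then we replace $A$ by the quasi-isomorphic subalgebra $k\oplus k\omega$. A minimal module is then of the form $V\oplus V\omega$ with $\partial v=t(v)\omega$, where $t$ is an endomorphism of degree $1-d<0$ of the finite dimensional graded vector space $V$. A homogeneous Jordan basis for $t$ decomposes this module into shifts of modules $M(\omega,\dots,\omega)$. Hence an indecomposable object is determined up to shift by its value under $f$. As $f(A)=1$, Theorem~\ref{thm:shape} shows that $f$ takes every positive integer value on the component of $A$. So every indecomposable object has a shift in that component, and every component contains some $\Sigma^iA$. By Theorem~\ref{thm:shape} again, $\Sigma^iA$ and $\Sigma^jA$ lie in the same component if and only if they lie in the same $\tau$-orbit, that is, if and only if $i\equiv j\pmod{d-1}$. There are thus exactly $d-1$ components.

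If $\dim\Ho^*A\geq3$, then, since $\dim\Ho^dA=1$, there is a homogeneous cocycle $x$ with $[x]\neq0$ and $0<|x|<d$. For $m\geq1$ consider the $m$ strings
$$(\omega,\dots,\omega,x,\omega,\dots,\omega)$$
of length $m$ in which $x$ occurs exactly once. By Proposition~\ref{prop:strings} their modules lie in $m$ different components. As $m$ is arbitrary, there are infinitely many components.

(2) We have $e\geq2$. Choose cocycles $x,y\in A^e$ with linearly independent classes. For each $\lambda\in\mathbb P^1(k)$ choose homogeneous coordinates $(a:b)$ and put $x_\lambda=ax+by$. By Proposition~\ref{prop:strings} the modules
$$M(x_{\lambda_1},\omega,x_{\lambda_2},\omega,\dots,\omega,x_{\lambda_n}),\qquad(\lambda_1,\dots,\lambda_n)\in\mathbb P^1(k)^n,$$
are indecomposable and lie in pairwise different components. A different choice of coordinates only rescales the generators.
\end{proof}

\subsection{An example}

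\begin{exm}
Let $0\neq q\in k$ and $A=k\langle x,y\rangle/(x^2,y^2,yx-qxy)$, with $|x|=|y|=2$ and zero differential. For $q=1$ this is the cohomology of $S^2\times S^2$. The algebra is Gorenstein with $d=4$, and we take $\omega=xy$. The $2$-parameter family above consists of the modules with generators in degrees $0,1,4,5$ and differential
$$\partial v_1=v_0(a_1x+b_1y),\qquad\partial v_2=v_1xy,\qquad\partial v_3=v_2(a_2x+b_2y).$$
\end{exm}

\begin{rem}
The argument in \cite{S} uses $\tau\cong\Sigma^{d-1}$, whereas we have only needed $\tau A\cong\Sigma^{d-1}A$, as in \cite{J3}. The stronger property can fail for Gorenstein algebras. In the example, $\tau$ is $\Sigma^3$ twisted by the Nakayama automorphism, which multiplies $x$ and $y$ by $q^{\mp1}$ and $q^{\pm1}$. So $\tau M(x+y)\cong\Sigma^3M(x+q^{\pm2}y)$, and by \eqref{eq:coeff} this is not a shift of $M(x+y)$ unless $q^2=1$. The proof above covers such algebras too.
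\end{rem}

\end{document}
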